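\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Pe}{\mathbf{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{assu}{Assumption}[section]
\newtheorem*{mainlemm}{Main Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{On weak shocks for the 1D random forced Burgers equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that in stationary Burgers turbulence on the circle, the mean number of shocks with amplitude at most $\eps$ is of exact order $\eps$. This is much more than the $\eps^2$ expected from newly born shocks, and it answers a question raised in \cite{Bec}. It follows that the density of shocks is finite, and that the $-7/2$ law for velocity increments over a distance $\ell$ fails for increments much larger than $\ell^{3/7}$.
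\end{abstract}

\section{Introduction}

The Burgers equation with a random force is one of the few models of turbulence whose stationary state can be described rigorously (see \cite{BeK,BKu} for surveys). In dimension one and without viscosity it reads
\begin{equation}\label{burg}
u_t+uu_x=F'(x)\cdot\dot W(t),\qquad x\in S^1=\R/\Z,
\end{equation}
where $F:S^1\to\R^d$ is smooth and $W$ is a standard Wiener process in $\R^d$. E, Khanin, Mazel and Sinai \cite{EKMS} proved that there is a unique stationary solution with a given mean value. Under a non-degeneracy condition they also showed that its global minimizer is hyperbolic, and that at a given time it has a.s.\ finitely many shocks. Boritchev and Khanin \cite{BK} found a short proof of hyperbolicity under almost optimal conditions. Later work gave exponential convergence to the stationary measure \cite{Bor}, and hyperbolicity for kicked forces in any dimension \cite{KZ}.

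These results do not say how many shocks there are on average, or how their amplitudes are distributed. Both quantities enter the statistical theory of E and Vanden Eijnden \cite{EV}. The weak shocks matter most for the law of the increment $u(t,x)-u(t,x+\ell)$. The preshock argument of \cite{EKMS97}, which gives the exponent $-7/2$ for the density, predicts that this increment is of order $w\gg\ell$ with probability about $(\ell/w)^{5/2}$, provided shocks do not interfere. However, a shock of amplitude $w$ between $x$ and $x+\ell$ gives the same increment.

The amplitude of a newborn shock grows like the square root of its age. If all weak shocks were young, the mean number of shocks weaker than $\eps$ would thus be of order $\eps^2$. They would contribute $\ell w^2$, and would overtake the preshocks at $w=\ell^{1/3}$. This is the picture in decaying turbulence with smooth data (see \cite{BF}). Bec \cite{Bec} pointed out that the forced equation may create weak shocks in other ways, and that the problem of increments cannot be settled until all of them are understood. We know of no later solution.

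In this paper we show that another mechanism exists and that it dominates. The mean number of shocks weaker than $\eps$ lies between $c\eps$ and $C\eps$. Shocks therefore contribute $\ell w$ to the probability above, which overtakes the preshock term already at $w=\ell^{3/7}$.

The mechanism comes from hyperbolicity. Consider all minimizers which start at time $-n$ and arrive at a point $x$ at time $0$. Their final velocities fill a set whose diameter $\sigma_n$ decays exponentially. Suppose that two paths which are far apart at time $-n$ have nearly equal actions. Then they can form a shock at time $0$, with amplitude about $\sigma_n$. As $x$ goes around the circle, the difference of their actions changes only by about $\sigma_n$, so this shock is present with probability about $\sigma_n$. Since $\sigma_n$ spends a time of order one at the scale $\eps$, we expect the answer $\eps$.

The proof rests on the key idea of \cite{BK}: with positive probability the force squeezes all minimizers through one of three arcs, and one of the three choices halves the diameter. We add three ingredients. A distortion estimate shows that $\sigma_n$ governs all pairs of minimizers. A topological argument produces the competing paths. Finally, an averaging argument shows that competitions between nearby paths are rare.

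We close with some remarks on sources and scope. The non-degeneracy obtained from concavity (Lemma \ref{nondeg}) and the Lyapunov function in Section \ref{secdist} are adapted from \cite{IK,KZ}. Averaging over one Gaussian coefficient is in the spirit of Wegner's estimate \cite{Weg}. The picture of rare, nearly degenerate competitors goes back to the droplet theory of Fisher and Huse \cite{FH}. We obtain the order of magnitude only, and do not prove that the ratio to $\eps$ converges. The preshock prediction is quoted for comparison, and is neither used nor proved here.

\section{Assumptions on the force and main results}

We work with a spatially homogeneous force, as in \cite{Bec,EV}.

\begin{assu}\label{ass}
We have
$$
F(x)=(a_k\cos 2\pi kx,\ a_k\sin 2\pi kx)_{k\in\mathcal K},\qquad a_k>0,
$$
where $\mathcal K$ is a finite set of at least two positive integers with greatest common divisor $1$.
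\end{assu}

Then $F$ is an embedding, and $F'(x),F''(x),F'''(x)$ are linearly independent. The latter property is only needed for the upper bound. A translation of $x$ acts on $F$ by an orthogonal matrix. Hence the law of the force is invariant under rotations of $S^1$ and under Galilean transformations, and we may assume that $\int u\,dx=0$. This law is also invariant under time reversal.

Below, $c$ and $C$ are positive constants which depend only on $F$ and may change from line to line. Curves on $S^1$ are identified with their lifts to $\R$, and $|\cdot|$ also denotes Lebesgue measure.

\begin{defi}
The action of a curve $\gamma:[t,t']\to S^1$ is
$$
A_{t,t'}(\gamma)=\int_t^{t'}\frac12\dot\gamma^2\,d\tau+F(\gamma)\cdot dW,
$$
where the last term is defined by integration by parts. The least action of a curve on $S^1$ from $y$ to $x$ is denoted by $A_{t,t'}(y,x)$. A curve attaining it is called a minimizer.
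\end{defi}

We use the following standard facts (see \cite{EKMS,IK}). Minimizers are $C^1$ and are characteristics, that is, they solve $d\dot\gamma=F'(\gamma)\cdot dW$. This equation defines a smooth flow for every continuous $W$. Since minimizers have no corners, two different minimizers with a common endpoint do not meet on $S^1$ at interior times. The stationary solution is $u=\phi_x$, where $\phi$ is periodic in $x$ and
\begin{equation}\label{lax}
\phi(t',x)=\min_y\,[\phi(t,y)+A_{t,t'}(y,x)],\qquad t<t'.
\end{equation}
The function $u(t,\cdot)$ depends only on the increments of $W$ before $t$, and its law is invariant under rotations. A \textit{backward minimizer} is a curve on $(-\infty,t']$ along which the minimum in (\ref{lax}) is attained for all $t$. There is one for every endpoint, and two different ones do not meet before the time $t'$.

\begin{defi}
A shock is a point $x_*$ such that the amplitude $s=u(0,x_*-)-u(0,x_*+)$ is positive. We denote by $N(\eps)$ the number of shocks with $s\le\eps$.
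\end{defi}

At a shock there are backward minimizers $\gamma^\pm$ with final velocities $u(0,x_*\pm)$. They are the locally uniform limits of the backward minimizers ending at $x$, as $x\to x_*\pm$. For $t<0$ we have $0<\gamma^+_t-\gamma^-_t<1$.

We need two results from \cite{BK}, which hold whenever $F$ is an embedding. The first is Theorem 2.1 of that paper, and the second is established in its Section 3.2.

\medskip\noindent
\textbf{(BK1)} \textit{There is $\lambda>0$ with the following property. Let $t\le t'$, and let $\psi$ be a continuous function independent of the increments of $W$ after $t-1$. Consider all curves which minimize $\psi(\gamma_{t-1})+A_{t-1,t'}(\gamma)$ for some prescribed value of $\gamma_{t'}$. The shortest arc containing their positions at time $t$ has expected length at most $Ce^{-\lambda(t'-t)}$.}

\medskip\noindent
\textbf{(BK2)} \textit{There are an integer $T$, disjoint open arcs $O_1,O_2,O_3$, an event $E$ determined by the force on $[0,T]$, and events $E_1,E_2,E_3$ determined by the force on $[T,2T]$, with the following properties. These four events have positive probability, and on $E\cap E_i$ every minimizer on $[0,2T]$ is in $O_i$ at time $T$.}

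\medskip
We shall also apply both statements with time reversed. Our main results are the following.

\begin{theo}\label{main}
Under Assumption \ref{ass},
$$
c\eps\le\E N(\eps)\le C\eps,\qquad 0<\eps\le1.
$$
The total number of shocks has finite expectation. For $p>0$, the sum of $s^{-p}$ over all shocks has finite expectation if and only if $p<1$.
\end{theo}

Put $U_\ell=u(0,0)-u(0,\ell)$, and let $\Sigma_\ell$ be the sum of the amplitudes of the shocks in $(0,\ell)$.

\begin{cor}\label{maincor}
There is $L>1$ such that for all sufficiently small $w>0$,
\begin{align*}
&\Pe(w\le U_\ell\le Lw)\ge c\ell w,&&0<\ell\le cw/\log(1/w),\\
&\Pe(w\le \Sigma_\ell\le Lw)\le C\ell w,&&0<\ell\le1.
\end{align*}
Moreover, $\limsup_{\ell\to0}\ell^{-1}\Pe(w\le U_\ell\le Lw)\le Cw$.
\end{cor}

Note that $\ell w\gg(\ell/w)^{5/2}$ exactly when $w\gg\ell^{3/7}$. Above this scale the $-7/2$ law for increments fails. Well below it, the contribution of the shocks is negligible compared with that law.

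The proofs use the following objects. For an interval $I$ put
$$
\kappa(I)=1+\max_{t,t'\in I}|W_t-W_{t'}|.
$$
For $m\in\Z$ put $I_m=[m,m+1]$ and $\kappa_m=\kappa(I_m)$. The variables $\kappa_m$ are independent and have Gaussian tails. Let $\G_n$ be the $\sigma$-algebra generated by the increments of $W$ on $[-n,0]$. It is trivial for $n\le0$.

\begin{defi}
Fix $x$. For $n\ge1$, let $\M_n=\M_n(x)$ be the set of minimizers on $[-n,0]$ with $\gamma_0=x$. Let $\sigma_n$ be the diameter of the set of their final velocities. For a given $\eps>0$, put $\Lambda_n=|\log(\sigma_n/\eps)|$.
\end{defi}

The sequence $\sigma_n$ is non-increasing. The set $\M_n$ is compact and ordered: a larger final velocity corresponds to a curve further to the left. Let $\Delta=\Delta^{(n)}$ be the difference between the rightmost and the leftmost curves. Then $\Delta_0=0$, $\dot\Delta_0=-\sigma_n$, and $0<\Delta<1$ on $(-n,0)$. Since every point of $S^1$ is a starting point, $\Delta_{-n}=1$. In particular, $\sigma_n>0$.

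\begin{mainlemm}
There are $\G_n$-measurable positive integers $R_n=R_n(x)$, defined equivariantly under rotations, with the following properties.
\begin{enumerate}
\item[(i)] If $j\ge R_n$, then $\kappa_i\le\sqrt j$ for $-n\le i\le\min(-n+j+2,-1)$. If also $j\le n-2$, then $\Delta_{-n+j}\le e^{-\lambda j/2}$.
\item[(ii)] For all $\gamma,\gamma'\in\M_n$,
$$
|\dot\gamma_0-\dot\gamma'_0|\ge e^{-R_n^2}\sigma_n|\gamma_{-n}-\gamma'_{-n}|.
$$
\item[(iii)] For all $\eps>0$ and $a\ge0$,
$$
\E\sum_{n\ge1}e^{cR_n}\one\{\Lambda_n\le a+2R_n^2\}\le C(1+a).
$$
\item[(iv)] We have $\E\sigma_n\le Ce^{-cn}$. If $\sigma_1>\eps$, then a.s.\ $\Lambda_n\le2R_n^2$ for some $n$.
\end{enumerate}
\end{mainlemm}

The main lemma is proved in Section \ref{secmain}. In Sections \ref{seclow} and \ref{secup} we deduce from it two propositions.

\begin{prop}\label{low}
There are $c_1,C_1>0$ such that for $\eps\le c$ and $0<\ell\le c\eps/\log(1/\eps)$,
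$$
\Pe(c_1\eps\le U_{2\ell}\le C_1\eps)\ge c\ell\eps.
$$
\end{prop}

\begin{prop}\label{up}
For $0<\eps\le1$, the mean number of shocks with $\eps/2<s\le\eps$ is at most $C\eps$.
\end{prop}

\noindent\textbf{Proof of Theorem \ref{main} and Corollary \ref{maincor}:}
Summing Proposition \ref{up} over dyadic scales gives $\E N(\eps)\le C\eps$. By Lemma \ref{path}(d) below, the total variation $V$ of $u(0,\cdot)$ is at most $C\kappa_{-1}^2$. At most $V$ shocks have $s>1$, so the total number of shocks has finite expectation.

For $0<w<w'$, the quantity
$$
\ell^{-1}\big|\{x:\ w\le u(0,x)-u(0,x+\ell)\le w'\}\big|
$$
is at most $V/w$. As for any function of bounded variation, its upper limit as $\ell\to0$ is at most the number of jumps with amplitude in $[w,w']$. Fatou's lemma and rotation invariance give
\begin{equation}\label{jumps}
\limsup_{\ell\to0}\ell^{-1}\Pe(w\le U_\ell\le w')\le\E N(w').
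\end{equation}
Together with Proposition \ref{low}, this yields $\E N(\eps)\ge c\eps$. The assertion on moments follows from $\E\sum s^{-p}=p\int_0^\infty\eps^{-p-1}\E N(\eps)\,d\eps$.

The first inequality of the corollary is Proposition \ref{low} with $L=C_1/c_1$, and the last one follows from (\ref{jumps}). Finally, if $\Sigma_\ell\le Lw$, then only shocks with $s\le Lw$ contribute to it. Their mean total amplitude in $(0,\ell)$ is at most $\ell Lw\,\E N(Lw)$, and Markov's inequality gives the second inequality. $\square$

\section{Proof of the main lemma}\label{secmain}

\subsection{Estimates on a unit time interval}

We denote by $\|\cdot\|_I$ the supremum norm on $I$. A function is called $K$-semiconcave if its second derivative, in the sense of distributions, is at most $K$. A Jacobi field along $\gamma$ is a solution of $d\dot J=JF''(\gamma)\cdot dW$.

\begin{lemm}\label{path}
Let $I$ be an interval of length $1$, and $\kappa=\kappa(I)$. Let $\gamma,\gamma'$ be minimizers on $I$, and $\delta=\gamma'-\gamma$.
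\begin{enumerate}
\item[(a)] We have $\|\dot\gamma\|_I\le C\kappa$.
\item[(b)] We have $\|\dot\delta\|_I\le C\kappa\|\delta\|_I$. The values of $|\delta|+|\dot\delta|$ at two points of $I$ differ by a factor of at most $e^{C\kappa}$. The same holds for Jacobi fields along $\gamma$.
\item[(c)] If $\delta>0$ inside $I$, then $\dot\delta\le C\kappa\delta$ at the right endpoint of $I$, and $\dot\delta\ge-C\kappa\delta$ at the left endpoint.
\item[(d)] If $I=[t'-1,t']\subset[t,t']$, then $A_{t,t'}(y,\cdot)$ and $\phi(t',\cdot)$ are $C\kappa^2$-semiconcave, and final velocities of minimizers are supergradients. The time-reversed statement holds for $A_{t,t'}(\cdot,x)$.
\end{enumerate}
\end{lemm}

\noindent\textbf{Proof:}
Normalize $W$ to vanish at a point of $I$. For $I'\subset I$, integration by parts gives
\begin{equation}\label{ibp}
\Big|\int_{I'}Z\cdot dW\Big|\le C\kappa\Big(\|Z\|_{I'}+\int_{I'}|\dot Z|\,dt\Big).
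\end{equation}
Let $|I'|=1/\kappa$ and $l=\int_{I'}|\dot\gamma|\,dt$. Comparison with a straight segment gives $\kappa l^2\le\int_{I'}\dot\gamma^2dt\le C\kappa(1+l)$, so $l\le C$. Thus $|\dot\gamma|\le C\kappa$ at some point of $I'$. By (\ref{ibp}), $\dot\gamma$ varies by at most $C\kappa$ on $I'$. This proves (a).

We have
\begin{equation}\label{lin}
d\dot\delta=\delta\,q\cdot dW,\qquad q=\int_0^1F''(\gamma+\tau\delta)\,d\tau.
\end{equation}
With $\pi=\dot\delta-(q\cdot W)\delta$, this becomes the ordinary differential system
\begin{equation}\label{ode}
\dot\delta=\pi+(q\cdot W)\delta,\qquad
\dot\pi=-(q\cdot W)\dot\delta-(\dot q\cdot W)\delta,
\end{equation}
where $|q\cdot W|\le C\kappa$ and $|\dot q\cdot W|\le C\kappa^2$. Hence $\kappa|\delta|+|\pi|$ changes at an exponential rate of at most $C\kappa$. Every subinterval of length $1/\kappa$ contains a point where $|\dot\delta|\le2\kappa\|\delta\|_I$. These two facts give (b).

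If $\delta>0$, then $p=\pi/\delta$ satisfies
$$
\dot p=-(p+q\cdot W)^2-\dot q\cdot W\le-p^2/2+C\kappa^2.
$$
A solution which does not blow up inside $I$ must satisfy $p\le C\kappa$ at the right endpoint and $p\ge-C\kappa$ at the left one. This gives (c).

For (d), add to a minimizer a small multiple of the linear function which grows from $0$ to $1$ on $I$. By (a) and (\ref{ibp}), the second variation is at most $C\kappa^2$. $\square$

\medskip
Integrating (c), we get two Harnack inequalities for the difference of two minimizers. For $t<t'$,
\begin{align}
\delta_{t'}&\le\delta_t\exp\Big(C\sum\kappa_i\Big)&&\text{if }\delta>0\text{ on }(t-1,t'),\label{har1}\\
\delta_{t'}&\ge\delta_t\exp\Big(-C\sum\kappa_i\Big)&&\text{if }\delta>0\text{ on }(t,t'+1).\label{har2}
\end{align}
Each sum is over those $i$ for which $I_i$ meets the indicated open interval.

Now let $h_0,h_1:S^1\to\R\cup\{+\infty\}$ be lower semicontinuous and not identically infinite. For curves on $I_m$, put
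$$
\A(\gamma)=h_0(\gamma_m)+A_{m,m+1}(\gamma)+h_1(\gamma_{m+1}).
$$
Let $\T(\eta)$ be the event that there are a curve $\gamma$ minimizing $\A$ and a minimizer $\gamma'$ on $I_m$ such that
$$
\A(\gamma')-\A(\gamma)<\eta D^2,\qquad D=\max_{t\in I_m}\mathrm{dist}_{S^1}(\gamma_t,\gamma'_t).
$$

\begin{lemm}\label{nondeg}
For all non-random $h_0,h_1$ and all $p\ge0$, $\eta>0$, we have $\E[e^{p\kappa_m}\one_{\T(\eta)}]\le C_p\eta$. The constant does not depend on $h_0,h_1$.
\end{lemm}

\noindent\textbf{Proof:}
Put $h=F(\gamma')-F(\gamma)$. Since $F$ is an embedding, $\|h\|_{I_m}\ge cD$. By Lemma \ref{path}(a,b), $\|\dot h\|_{I_m}\le C\kappa_mD$. Hence there are a dyadic interval $I'\subset I_m$ with $|I'|\ge c/\kappa_m$ and a coordinate $i$ such that the functional
$$
\mathcal L(\gamma)=|I'|^{-1/2}\int_{I'}F_i(\gamma)\,dt
$$
satisfies $|\mathcal L(\gamma')-\mathcal L(\gamma)|\ge c|I'|^{1/2}D$. So $\T(\eta)$ implies, for some such pair $(I',i)$, the event $\T_{I',i}$ that
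$$
\A(\gamma')-\A(\gamma)<\eta'(\mathcal L(\gamma')-\mathcal L(\gamma))^2,\qquad\eta'=C\eta/|I'|,
$$
for some $\gamma$ minimizing $\A$ and some $\gamma'$.

Fix $(I',i)$. Write $dW_i=dW_i^\circ+z|I'|^{-1/2}\one_{I'}dt$, leaving the other coordinates unchanged, where $z$ is a standard Gaussian variable independent of $W^\circ$. Then $\A=\A^\circ+z\mathcal L$. For fixed $W^\circ$, the function $G(z)=\min\A$ is concave and $C$-Lipschitz. So $\mu=-G''$ is a positive measure of mass at most $C$.

On $\T_{I',i}$, test with $\gamma'$ at the point $z+\zeta$, where $\zeta=-2\eta'(\mathcal L(\gamma')-\mathcal L(\gamma))\ne0$. This gives
$$
G(z+\zeta)<G(z)+\zeta\mathcal L(\gamma)-\zeta^2/(4\eta').
$$
Since $\mathcal L(\gamma)$ is a supergradient of $G$ at $z$, we get $\mu([z-|\zeta|,z+|\zeta|])>|\zeta|/(4\eta')$. By the Hardy--Littlewood maximal inequality, such points $z$ form a set of measure at most $C\eta'$. The values of $\kappa_m$ for $W$ and $W^\circ$ differ by at most $|z|$, so $\E[e^{(p+1)\kappa_m}\one_{\T_{I',i}}]\le C_p\eta'$. Therefore
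$$
\E[e^{p\kappa_m}\one_{\T(\eta)}]\le\sum_{I',i}e^{-c/|I'|}\,C_p\eta/|I'|\le C_p\eta.\qquad\square
$$

We shall apply this lemma conditionally on the force outside $I_m$.

\subsection{Decay of the velocity spread}

We repeat the halving argument of \cite{BK}, with time reversed and with velocities in place of positions. Divide the curves of $\M_{n+T}$ into two groups, according to whether the final velocity exceeds the midpoint of its range. The starting points of the two groups lie in two complementary closed arcs. One of the three arcs $O_i$ contains neither of their two endpoints, and its index $i$ can be chosen $\G_{n+T}$-measurably. All curves of $\M_{n+T}$ starting in $O_i$ belong to the same group.

Suppose that the reversed event $E$ occurs on $[-n-T,-n]$, and the reversed event $E_i$ on $[-n-2T,-n-T]$. By (BK2), all curves of $\M_{n+2T}$ are then in $O_i$ at time $-n-T$. Thus
\begin{equation}\label{half}
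\Pe(\sigma_{n+2T}\le\sigma_n/2\mid\G_n)\ge c.
\end{equation}
Since $\sigma_1\le C\kappa_{-1}$, it follows that $\E\sigma_n\le Ce^{-cn}$. Applying (\ref{half}) from the first $n$ with $\sigma_n\le\eps e^a$ onwards, we also get
\begin{equation}\label{green}
\E\#\{n:\ \Lambda_n\le a\}\le C(1+a),\qquad a\ge0.
\end{equation}

\subsection{Bounded distortion}\label{secdist}

Fix $n$. In this subsection $m$ and $j\ge1$ are always related by $m=-n+j$. Put
$$
\varphi_t(y)=\min_{y'}A_{-n,t}(y',y),\qquad\psi_t(y)=A_{t,0}(y,x).
$$
Let $B_{n,j}\in\G_n$ be the event that at least one of the following holds.
\begin{enumerate}
\item[(B1)] $\kappa_i>\sqrt j$ for some $i$ with $-n\le i\le\min(m+2,-1)$.
\item[(B2)] $m\le-2$, and the positions at time $m$ of the curves of $\M_n$ do not fit in an arc of length $e^{-\lambda j/2}$.
\item[(B3)] $m\le-2$, and $\T(e^{-\lambda j/8})$ occurs on $I_m$ for $h_0=\varphi_m$, $h_1=\psi_{m+1}$.
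\end{enumerate}
We use the Gaussian tails for (B1), the reversed (BK1) with $\psi=\psi_{m+1}$ for (B2), and Lemma \ref{nondeg} for (B3). This gives
\begin{equation}\label{bad}
\Pe(B_{n,j}\mid\G_{n-j-3})\le Ce^{-cj}.
\end{equation}
Let $R_0$ be a large constant. Define $R=R_n$ as the least integer $R\ge R_0$ such that no $B_{n,j}$ with $j\ge R$ occurs.

\medskip\noindent\textit{Proof of (i).}
The first assertion is the negation of (B1). Let $j\ge R$ and $m\le-2$. As (B2) fails, one of $\Delta_m$ and $1-\Delta_m$ is at most $e^{-\lambda j/2}$. Both $\Delta$ and $1-\Delta$ are differences of lifted minimizers, and are positive on $(-n,0)$. By (\ref{har1}), the small one stays below $e^{C\sqrt j-\lambda j/2}<1/2$ on $[m,m+2]$. Since $\Delta_0=0$, the small one is $\Delta$ for $m=-2$. By downward induction it is $\Delta$ for all the $m$ considered.

\medskip\noindent\textit{Proof of (ii).}
We may assume that $\delta=\gamma'-\gamma$ is positive on $[-n,0)$. Put $s=-\dot\delta_0$. If $n\le R+1$, then $\sigma_n\le C\sqrt R$ and $\delta_{-n}\le e^{CR^{3/2}}s$ by Lemma \ref{path}(a,b), which is enough. So let $t_0=-n+R\le-2$.

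We first show that $\Delta$ cannot grow much. Put $Q_t=\varphi_t+\psi_t$. Its minimum does not depend on $t$. It is attained at $\gamma^0_t$, where $\gamma^0\in\M_n$ is a curve of least action. For every $\beta\in\M_n$, the function $t\mapsto Q_t(\beta_t)$ is non-increasing. Let $t,m$ be integers with $t_0\le t\le m\le-2$. Since $Q_t$ is $Cj$-semiconcave,
$$
Q_m(\beta_m)-\min Q_m\le Q_t(\beta_t)-\min Q_t\le Cj\Delta_t^2.
$$
The left-hand side is $\A(\beta)-\A(\gamma^0)$ for the functional in (B3). Applying the failure of (B3) to the two extreme curves, we get
\begin{equation}\label{reexp}
\Delta_m^2\le Cje^{\lambda j/8}\Delta_t^2.
\end{equation}

Next we compare $\delta$ with $\Delta$. They solve (\ref{lin}) with coefficients $q$ and $\tilde q$. All the curves involved lie between the extreme ones. So by Lemma \ref{path}(a,b) and (\ref{har1}),
\begin{equation}\label{coef}
\|q-\tilde q\|_{C^1[m,m+2]}\le e^{C\sqrt j}\Delta_m,\qquad t_0\le m\le-2.
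\end{equation}
The Wronskian $\omega=\dot\delta\Delta-\delta\dot\Delta$ vanishes at time $0$ and satisfies $d\omega=\delta\Delta(q-\tilde q)\cdot dW$. Put $\rho=\delta/\Delta$, and let $\rho^*$ be its maximum on $[t_0,-1]$. For $t\in[t_0,-1)$, (\ref{ibp}), (\ref{har1}) and (\ref{coef}) give
$$
|\omega_t|\le\rho^*\sum_{\lfloor t\rfloor\le m\le-2}e^{C\sqrt j}\Delta_m^3.
$$
Now $\dot\rho=\omega/\Delta^2$. Using (\ref{har2}) to replace $\Delta_t$ by $\Delta_{\lfloor t\rfloor}$, and then (\ref{reexp}) and (i), we obtain
$$
\int_{t_0}^{-1}|\dot\rho|\,dt\le\rho^*\sum_{j\ge R}j\,e^{C\sqrt j-3\lambda j/8}\le\rho^*/4
$$
if $R_0$ is large. Hence $\rho_{-1}\ge3\rho_{t_0}/4\ge3\delta_{t_0}/4$.

It remains to cross the last interval. The functions $\delta/s$ and $\Delta/\sigma_n$ have the same Cauchy data at time $0$. By (\ref{ode}), (\ref{coef}) and Gronwall's inequality, their values at time $-1$ differ by at most $e^{C\sqrt n-\lambda n/2}$. On the other hand, $\Delta_{-1}/\sigma_n\ge e^{-C\sqrt n}$ by Lemma \ref{path}(b,c). As $n\ge R_0$, it follows that $\delta_{-1}/s\le2\Delta_{-1}/\sigma_n$. Finally, by (\ref{har2}),
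$$
s/\sigma_n\ge\rho_{-1}/2\ge3\delta_{t_0}/8\ge e^{-CR^{3/2}}\delta_{-n}\ge e^{-R^2}\delta_{-n}.
$$

\subsection{Time spent at a given scale}

\noindent\textit{Proof of (iii).}
Suppose that $R_n=j+1>R_0$. Then $B_{n,j}$ occurs. Suppose also that $n'=n-j-3\ge1$. By (i) and (\ref{har2}), $\Delta^{(n)}_{-n'}\ge e^{-Cj^{3/2}}$. Applying (ii) at depth $n'$ to the extreme curves of $\M_n$, we get
$$
\sigma_{n'}\ge\sigma_n\ge e^{-R_{n'}^2-Cj^{3/2}}\sigma_{n'}.
$$
Therefore $\Lambda_n\le a+2R_n^2$ implies $\Lambda_{n'}\le R_{n'}^2+a+Cj^2$, and hence
$$
\Lambda_{n'}\le2R_{n'}^2\quad\text{or}\quad\Lambda_{n'}\le2(a+Cj^2).
$$
This last condition is $\G_{n'}$-measurable. Fix $\bar n$, and let
$$
Z=\E\#\{n\le\bar n:\ \Lambda_n\le2R_n^2\}<\infty.
$$
There are at most $j+3$ values of $n$ with $n'<1$. So (\ref{bad}) and (\ref{green}) yield
\begin{equation}\label{rec}
\E\#\{n\le\bar n:\ R_n=j+1,\ \Lambda_n\le a+2R_n^2\}\le Ce^{-cj}(Z+a+j^2).
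\end{equation}
Take $a=0$ and sum over $j\ge j_0$, where $j_0\ge R_0$ is a large constant. For the terms with $R_n\le j_0$, use (\ref{green}). We get $Z\le Z/2+C$, so $Z$ is bounded uniformly in $\bar n$ and $\eps$. Now (iii) follows from (\ref{rec}), with (\ref{green}) covering the case $R_n=R_0$.

\medskip\noindent\textit{Proof of (iv).}
The decay was deduced from (\ref{half}). If $\sigma_1>\eps$, then a.s.\ there is $n$ with $\sigma_n>\eps\ge\sigma_{n+1}$. Put $R=\max(R_n,R_{n+1})$. By (i) and (\ref{har2}), $\Delta^{(n+1)}_{-n}\ge e^{-C\sqrt R}$. So (ii) gives $\sigma_{n+1}\ge e^{-2R^2}\sigma_n$. Both $\Lambda_n$ and $\Lambda_{n+1}$ are then at most $2R^2$, and one of these two indices is as required. $\square$

\section{Proof of the lower bound}\label{seclow}

We prove Proposition \ref{low} in three steps. We stop at a depth where $\sigma_n$ is of order $\eps$. We then rotate the past until a tie occurs. Finally, we check that the resulting shock persists for a range of angles of order $\ell\eps$.

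\subsection{A good depth}

Let $V_n^+(x)$ and $V_n^-(x)$ be the largest and the smallest final velocities in $\M_n(x)$. By Lemma \ref{path}(d), they satisfy
$$
V_n^\pm(x')-V_n^\pm(x)\le C\kappa_{-1}^2(x'-x),\qquad x'>x.
$$
Being periodic, they have total variation at most $C\kappa_{-1}^2$. By rotation invariance,
\begin{equation}\label{var}
\E|V_n^\pm(x')-V_n^\pm(x)|\le C|x'-x|.
\end{equation}

Fix $x$. For a large constant $R_1$, call $n$ \textit{good} if
$$
R_n\le R_1,\qquad\Lambda_n\le2R_1^2,\qquad\kappa_{-1}\le R_1,
$$
and $|V_n^\pm(x')-V_n^\pm(x)|\le\eps$ for both $x'=x-\ell$ and $x'=x+\ell$. This event belongs to $\G_n$.

We claim that a good $n$ exists with probability at least $1/2$. By parts (iii) and (iv) of the main lemma, some $n$ satisfies the first three conditions with probability at least $3/4$, if $R_1$ is large and $\eps$ is small. By (iv), with probability at least $7/8$ all such $n$ are at most $C\log(1/\eps)$. By (\ref{var}), the probability that the last condition fails for some $n\le C\log(1/\eps)$ is at most $C\ell\log(1/\eps)/\eps\le1/8$. This proves the claim.

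Let $n$ be the first good depth, and condition on $\G_n$. From now on, constants may depend on $R_1$. We have $c\eps\le\sigma_n\le C\eps$.

\subsection{Rotating the past}

The function $\psi=A_{-n,0}(\cdot,x)$ is $C$-semiconcave. Its derivative has a jump of size at least $c$ at the point $y_1\in S^1$ where both extreme curves start. Indeed, $1-\Delta$ vanishes at time $-n$, and by (i) it is at least $1/2$ at some time in $[-n,-n+R_1+1]$. By Lemma \ref{path}(b), the two initial velocities differ by at least $c$.

The function $\varphi=\phi(-n,\cdot)$, taken up to a constant, is independent of $\G_n$. Its derivative a.s.\ has a jump. Otherwise the backward minimizer would be unique for every endpoint and would depend continuously on it. The backward minimizers would then cover $S^1$ at all earlier times, which has probability zero by (BK1). Hence, with probability at least $1/2$, $\varphi$ is $C$-semiconcave and its derivative has a jump of size at least $c$ at some point $y_2$. Fix such a $\varphi$. By rotation invariance, we may replace it by $\varphi(\cdot-\theta)$, where $\theta$ is uniform on $S^1$.

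Let $S_\theta$ be the set of minimum points of $\varphi(\cdot-\theta)+\psi$. A supergradient of a $C$-semiconcave function is bounded by $C$ times the distance to any of its global minimum points. So there is a constant $\eta>0$ such that $S_\theta$ is at distance at least $\eta$ from both $y_1$ and $y_2+\theta$.

We claim that for some $\theta_*$, the set $S_{\theta_*}$ contains two points at distance at least $\eta$. Suppose not, and lift $S_\theta$ to $[y_1+\eta,y_1+1-\eta]$. Any two points of this lift differ by less than $\eta$. The integer
$$
k(\theta)=\lfloor y-y_2-\theta\rfloor,\qquad y\in S_\theta,\quad\theta\in\R,
$$
therefore does not depend on $y$. It is locally constant, since $S_\theta$ is upper semicontinuous in $\theta$. But $k(\theta+1)=k(\theta)-1$. This contradiction proves the claim.

\subsection{Persistence of the shock}

For the rotated past, the solution at time $0$ is
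$$
\Phi^\theta(x')=\min_y\,[\varphi(y-\theta)+A_{-n,0}(y,x')].
$$
It is $C$-semiconcave, and $|\Phi^\theta-\Phi^{\theta_*}|\le C|\theta-\theta_*|$ because $\varphi$ is $C$-Lipschitz. By the claim and part (ii) of the main lemma, $\Phi^{\theta_*}$ has two supergradients at $x$ which differ by some $s\ge e^{-R_1^2}\eta\sigma_n\ge c\eps$. Consequently
$$
\Phi^\theta(x+\ell)+\Phi^\theta(x-\ell)-2\Phi^\theta(x)\le-s\ell+C\ell^2+C|\theta-\theta_*|.
$$
Let $p_\pm$ be the values of the velocity at $x\pm\ell$. By semiconcavity, the left-hand side is at least $(p_+-p_-)\ell-C\ell^2$. So if $|\theta-\theta_*|\le c\ell\eps$ and $\ell\le c\eps$ with $c$ small, then $p_--p_+\ge s/2\ge c_1\eps$. Since $n$ is good, we also have
$$
p_--p_+\le V_n^+(x-\ell)-V_n^-(x+\ell)\le\sigma_n+2\eps\le C_1\eps.
$$
These values of $\theta$ have probability at least $c\ell\eps$. This proves Proposition \ref{low}. $\square$

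\section{Proof of the upper bound}\label{secup}

Let $e_1(y),\dots,e_d(y)$ be a smooth orthonormal frame whose first three vectors come from $F'(y),F''(y),F'''(y)$ by the Gram--Schmidt process. We obtain it by applying the rotations to such a frame at $y=0$. The numbers $|F'|$, $b_2=F''\cdot e_2$ and $b_3=F'''\cdot e_3$ are positive constants. Since $e_3$ is orthogonal to $F'$ and $F''$, we can fix $c_0\in(0,1/4)$ such that
\begin{equation}\label{cubic}
(F(y+h)-F(y))\cdot e_3(y)\ge b_3h^3/12,\qquad0\le h\le2c_0.
\end{equation}
The second variation of the action along a curve $\gamma$ is
$$
\Q_\gamma(Z)=\int\dot Z^2dt+Z^2F''(\gamma)\cdot dW.
$$
Throughout this section, $r=-n-1$. The following lemma, proved in Section \ref{secweg}, controls ties between nearby paths.

\begin{lemm}\label{weg}
Let $n\ge1$ and $\alpha,\beta,k>0$. Let $\Gamma\subset S^1$ be a $\G_n$-measurable random set. Let $\mathcal E$ be the set of points $x\in\Gamma$ which are endpoints at time $0$ of a backward minimizer $\gamma$ with the following properties.
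\begin{enumerate}
\item[(1)] There is a Lipschitz function $Z$ on $(-\infty,0]$ with compact support such that $Z_0=0$, $Z>0$ on $I_r$, and $\Q_\gamma(Z)\le\alpha\min_{I_r}Z^2$.
\item[(2)] There is a curve $\gamma'$ on $[r,0]$ ending at $x$ such that $0<\gamma'-\gamma\le2c_0$ on $I_r$, and
$$
\phi(r,\gamma'_r)+A_{r,0}(\gamma')-\phi(0,x)\le\beta\min_{I_r}(\gamma'-\gamma)^3.
$$
\item[(3)] $\kappa_{r-1}+\kappa_r\le k$.
\end{enumerate}
Then $\E|\mathcal E|\le Ce^{Ck}\alpha^2\beta\,\E|\Gamma|$.
\end{lemm}

\subsection{From shocks to near ties}

Fix $\eps\le1$, and consider only shocks $x_*$ with $\eps/2<s\le\eps$. There are finitely many of them. Put $\delta=\gamma^+-\gamma^-$. We distinguish two kinds of shocks.
\begin{itemize}
\item A shock is \textit{wide of type} $n\ge0$ if $\delta_t=c_0$ for some $t\in I_r$.
\item A shock is \textit{narrow of type} $(n,M)$, where $n\ge2$ and $M\in\{1/2,1/4,\dots\}$, if $\delta<c_0$ at all times, $\delta_m\le M$ for all integers $m\le-2$, and $\delta_{-n}>M/2$.
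\end{itemize}
Every shock has at least one type.

Fix a type and a shock of this type. For $x\in(x_*-\ell,x_*)$, let $\gamma$ be a backward minimizer ending at $x$, and let $\gamma'\in\M_{n+1}(x)$ start at $\gamma^+_r$. As $\ell\to0$, we have $\gamma\to\gamma^-$ and $\gamma'\to\gamma^+$ in $C^1$ on compact time intervals. For $\gamma'$ we use the fact that $\gamma^+$ is the only minimizer on $[r,0]$ with its endpoints: any other would give a backward minimizer with a corner.

By Lemma \ref{path}(d), the following holds for small $\ell$:
\begin{equation}\label{gap}
\phi(r,\gamma'_r)+A_{r,0}(\gamma')-\phi(0,x)\le s(x_*-x)+o(\ell)<g,\qquad g=2\eps\ell.
\end{equation}
The left-hand side equals $\A(\gamma')-\A(\gamma)$ for the functional $\A$ on $I_r$ with $h_0=\phi(r,\cdot)$ and $h_1=A_{-n,0}(\cdot,x)$. If $n=0$, then $h_1$ is $0$ at $x$ and infinite elsewhere. The curve $\gamma$ minimizes $\A$. Below, $\T(\eta)$ refers to this functional.

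For $n\ge1$, the restrictions of $\gamma$ and $\gamma'$ belong to $\M_n(x)$. For small $\ell$ their final velocities differ by an amount in $(\eps/2,2\eps)$. So part (ii) of the main lemma gives
\begin{equation}\label{scale}
\eps/2\le\sigma_n(x)\le2\eps e^{R_n(x)^2}/(\gamma'_{-n}-\gamma_{-n}).
\end{equation}

Suppose that a random set $\mathcal E_\ell$ contains, for small $\ell$, the intervals $(x_*-\ell,x_*)$ for all shocks of the given type. By Fatou's lemma, the mean number of these shocks is at most $\liminf_{\ell\to0}\ell^{-1}\E|\mathcal E_\ell|$. It therefore suffices to find such sets, with bounds on $\E|\mathcal E_\ell|$ which are proportional to $g$ and whose sum over all types is at most $Cg$.

\subsection{Wide shocks}

By (\ref{gap}), the event $\T(4g/c_0^2)$ occurs at $x$. For $n=0$ it has probability at most $Cg$, by Lemma \ref{nondeg}.

For $n\ge1$, (\ref{har2}) and part (i) of the main lemma give $\delta_{-n}\ge c_0e^{-C(\kappa_r+\sqrt{R_n})}$. Then (\ref{scale}) implies $\Lambda_n\le2R_n^2+C\kappa_r$. We split according to the integer part $k$ of $\kappa_r$, and apply Lemma \ref{nondeg} conditionally on the force outside $I_r$. By part (iii) of the main lemma, the total contribution is at most
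$$
\sum_{n,k\ge1}Cg\,e^{-k}\,\Pe(\Lambda_n\le2R_n^2+Ck)\le Cg\sum_{k\ge1}ke^{-k}\le Cg.
$$

\subsection{Narrow shocks}

By (\ref{gap}), the event $\T(4g/M^2)$ occurs at $x$. By (\ref{scale}), $x$ belongs to the $\G_n$-measurable set
$$
\Gamma_n=\{x:\ \Lambda_n\le2R_n^2+\log(4/M)\}.
$$
Lemma \ref{nondeg} alone loses a factor $M^{-2}$. To recover it, we show that the second variation is nearly degenerate.

Put $\theta=1/24$. For $m<r$, let $d_m$ be the length of the shortest arc containing the positions at time $m$ of all backward minimizers ending at time $r$. By (BK1), $\E d_m\le Ce^{-\lambda(r-m)}$. For a large constant $C_2$, put
$$
H=e^{C_2(\kappa_{r-1}+\kappa_r+\sqrt{R_n(x)})}H^-,\qquad
H^-=1+\sum_{m<r}e^{C_2(\kappa_{m-1}+\kappa_m)}d_m^\theta.
$$
The variable $H^-$ depends only on the force before $r$. Since $d_m\le1$, H\"older's inequality shows that all its moments are bounded uniformly in $n$.

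By (\ref{har1}), $\|\delta\|_{I_m}\le e^{C(\kappa_{m-1}+\kappa_m)}\delta_m$, and the last two unit intervals are controlled in the same way by $\delta_{-2}$. We have $\delta_m\le M$ for $m\le-2$, and $\delta_m\le d_m$ for $m<r$. For $m=-n+j\le-2$ with $j\ge R_n(x)$ and small $\ell$, part (i) of the main lemma gives
$$
\delta_m\le2(\gamma'_m-\gamma_m)\le2e^{-\lambda j/2}.
$$
Writing $\delta_m^4\le M^{4-\theta}\delta_m^\theta$, and bounding the $\kappa_i$ with $i\ge-n$ by (i), we obtain
\begin{equation}\label{four}
\sum_{m\le-1}\kappa_m^2\|\delta\|_{I_m}^4\le c'HM^{4-\theta},
\end{equation}
where $c'$ is as small as we wish if $C_2$ is large. Since $\delta_{-n}>M/2$, (\ref{har1}) also gives
\begin{equation}\label{thick}
\delta\ge2M/H\quad\text{and}\quad\gamma'-\gamma\ge M/H\quad\text{on }I_r.
\end{equation}

For $0\le\tau\le1$, consider
$$
P(\tau)=\sum_{m\le-1}\big[A_{m,m+1}(\gamma^-+\tau\delta)-A_{m,m+1}(\gamma^-)\big].
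$$
The series and its derivatives converge, because $\delta$ decays exponentially in the past. We have $P(0)=0$. Since $\gamma^\pm$ are characteristics and $\delta_0=0$, we have $P'(0)=P'(1)=0$. Since they are backward minimizers with the same endpoint, Lemma \ref{path}(d) gives
$$
P(1)=\lim_{m\to-\infty}[\phi(m,\gamma^-_m)-\phi(m,\gamma^+_m)]=0.
$$
Hermite interpolation now yields $|P''(0)|\le\max|P''''|/12$. Here
$$
P''''(\tau)=\int\delta^4F''''(\gamma^-+\tau\delta)\cdot dW.
$$
By (\ref{ibp}), Lemma \ref{path}(a,b) and (\ref{four}), it follows that $\Q_{\gamma^-}(\delta)=P''(0)\le HM^{4-\theta}/2$. Let $Z$ be the function $\delta$, cut off far in the past. Since $\gamma\to\gamma^-$ and $H\ge1$, for small $\ell$ we get
\begin{equation}\label{soft}
\Q_\gamma(Z)\le HM^{4-\theta}.
\end{equation}

We now distinguish two cases. If $H\le M^{-\theta}$, then (\ref{gap}), (\ref{thick}) and (\ref{soft}) show that $x$ belongs to the set $\mathcal E$ of Lemma \ref{weg}, with
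$$
\Gamma=\Gamma_n,\qquad\alpha=M^{2-4\theta},\qquad\beta=gM^{-3-3\theta},\qquad e^{C_2k}=M^{-\theta}.
$$
For large $C_2$, the mean measure of this set is at most
$$
CgM^{1-12\theta}\,\E|\Gamma_n|=CgM^{1/2}\,\Pe(x\in\Gamma_n).
$$
If $H>M^{-\theta}$, then $1\le M^3H^{72}$. Apply Lemma \ref{nondeg} conditionally on the force outside $I_r$, and use the independence of the force before $r$ from $\G_n$. The mean measure of the set of such $x$ is at most
$$
M^3\,\E\big[H^{72}\one_{\T(4g/M^2)}\one\{x\in\Gamma_n\}\big]\le CgM\,\E\big[e^{C\sqrt{R_n}}\one\{x\in\Gamma_n\}\big].
$$
By part (iii) of the main lemma, the sum of both contributions over $n$ is at most $CgM^{1/2}\log(4/M)$. The sum over dyadic $M$ is at most $Cg$. This proves Proposition \ref{up}, subject to Lemma \ref{weg}. $\square$

\subsection{Proof of Lemma \ref{weg}}\label{secweg}

\textit{Step 1: Lagrangian coordinates.}
For almost every $a\in S^1$, the function $u(r,\cdot)$ has a derivative $\xi$ at $a$. Let $X$ be the characteristic on $[r,0]$ with $X_r=a$ and $\dot X_r=u(r,a)$. Let $J$ be the Jacobi field along $X$ with $J_r=1$ and $\dot J_r=\xi$.

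Let $\Omega$ be the set of positions at time $r$ of the backward minimizers ending at time $0$. For $a\in\Omega$, the corresponding minimizer coincides with $X$ on $[r,0]$. By Lemma \ref{path}(c), $u(r,\cdot)$ is Lipschitz on $\Omega$. So $a\mapsto X_0$ is Lipschitz on $\Omega$, with derivative $J_0$ almost everywhere. Call $a$ \textit{admissible} if $X$ is part of a backward minimizer satisfying (1)--(3), and $X_0\in\Gamma$. The area formula gives
\begin{equation}\label{area}
|\mathcal E|\le\int_{S^1}|J_0|\,\one\{a\text{ admissible}\}\,da.
\end{equation}

For functions $Z$ on $[r,0]$ with $Z_0=0$, put
$$
\Q^\xi(Z)=\xi Z_r^2+\int_r^0\dot Z^2dt+Z^2F''(X)\cdot dW.
$$
Let $a$ be admissible. Then $\Q^\xi\ge0$, since $X$ attains the minimum in (\ref{lax}). Let $Z$ be as in (1). Using $\gamma+hZ$ on $(-\infty,r]$ as a competitor for $\phi(r,a+hZ_r)$, we see that $\xi Z_r^2$ is at most the second variation over $(-\infty,r]$. Thus
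\begin{equation}\label{form}
\Q^\xi\ge0,\qquad\Q^\xi(Z)\le\alpha\min_{I_r}Z^2.
\end{equation}

\textit{Step 2: the Jacobian.}
Let $Y$ be the Jacobi field along $X$ with $Y_{r+1}=0$ and $\dot Y_{r+1}=1$. Let $a$ be admissible, and suppose that $J_0\ne0$. Since $\Q^\xi\ge0$, there are no conjugate points, and $J>0$ on $[r,0]$. Then
$$
Y_0=J_0J_{r+1}\int_{r+1}^0J^{-2}dt.
$$
Integration by parts and the Cauchy--Schwarz inequality give
$$
\Q^\xi(Z)=\int_r^0J^2\Big(\frac d{dt}\frac ZJ\Big)^2dt
\ge\frac{Z_{r+1}^2}{J_{r+1}^2\int_{r+1}^0J^{-2}dt}
=\frac{Z_{r+1}^2J_0}{J_{r+1}Y_0}.
$$
We have $\xi\le Ck^2$ by semiconcavity. Testing $\Q^\xi\ge0$ on the function which decreases linearly from $1$ to $0$ on $I_r$, we get $\xi\ge-Ck^2$. So $J_{r+1}\le e^{Ck}$ by Lemma \ref{path}(b). With (\ref{form}), this shows that for admissible $a$,
\begin{equation}\label{jac}
|J_0|\le e^{Ck}\alpha|Y_0|.
\end{equation}

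\textit{Step 3: two Gaussian parameters.}
Fix $a$, and condition on the force before $r$. By L\'evy's theorem, the processes
$$
B^i_t=\int_r^te_i(X)\cdot dW,\qquad t\in I_r,\quad1\le i\le d,
$$
are independent Wiener processes, and $dW=\sum_ie_i(X)\,dB^i$ on $I_r$. Since $d\dot X=|F'|\,dB^1$, the curve $X|_{I_r}$ is a function of $B^1$. Put $z_2=B^2_{r+1}$ and $z_3=B^3_{r+1}$. Then
$$
dW=dW^\circ+\one_{I_r}\big(z_2e_2(X)+z_3e_3(X)\big)dt,
$$
where $(z_2,z_3)$ is a standard Gaussian vector independent of $(W^\circ,X)$. Condition also on $(W^\circ,X)$. The whole curve $X$, the field $Y$ on $[r+1,0]$ and the set $\Gamma$ are now fixed.

The form $\Q^\xi$ does not depend on $z_3$. It depends on $z_2$ through the term $z_2b_2\int_{I_r}Z^2dt$. If (\ref{form}) holds at $z_2$, then decreasing $z_2$ by more than $\alpha/b_2$ destroys non-negativity. Hence the values of $z_2$ compatible with admissibility lie in an interval of length $\alpha/b_2$.

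Fix such a value. The excess action of the curve $\gamma'$ in (2) over $X$ is an affine function of $z_3$. By (\ref{cubic}), its slope is at least $(b_3/12)\min_{I_r}(\gamma'-X)^3$. So if $a$ is admissible at $z_3$, then decreasing $z_3$ by more than $12\beta/b_3$ destroys the minimality of $X$. Hence the admissible values of $z_3$ lie in an interval of length $12\beta/b_3$.

The conditional probability that $a$ is admissible is therefore at most $C\alpha\beta$. It vanishes unless $X$ is a minimizer on $[r+1,0]$ and $X_0\in\Gamma$. By (\ref{area}) and (\ref{jac}),
$$
\E|\mathcal E|\le Ce^{Ck}\alpha^2\beta\int_{S^1}\E\big[|Y_0|\,\one\{X|_{[r+1,0]}\text{ is a minimizer},\ X_0\in\Gamma\}\big]\,da.
$$

\textit{Step 4: back to Eulerian coordinates.}
Given the force before $r$, the pair $(y,v)=(X_{r+1},\dot X_{r+1})$ is Gaussian with a fixed non-degenerate covariance, and is independent of $\G_n$. Its density on $S^1\times\R$ is thus at most $C$. For fixed $y$ and a fixed force on $[r+1,0]$, we have $Y_0=\partial X_0/\partial v$. By Lemma \ref{path}(d), almost every point is reached by exactly one minimizer from $y$. The area formula gives
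$$
\int_\R|Y_0|\,\one\{X|_{[r+1,0]}\text{ is a minimizer},\ X_0\in\Gamma\}\,dv=|\Gamma|.
$$
The expectation at the end of Step 3 is therefore at most $C\,\E|\Gamma|$, and the lemma follows. $\square$

\end{document}
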